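# Dephasing of Disordered Interacting Fermions in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local density of an Anderson insulator oscillates forever. Interactions between $l$-bits are believed to remove these oscillations, on the evidence of truncated flow equations, numerics and phenomenological models. Here we prove this for infinite systems, in any dimension and at any disorder strength, once the interaction has random tails, however weak and however fast they decay. We study spinless fermions in a random potential, at any temperature at which the thermal state is unique. Almost surely, (i) the time-averaged densities are exact, mutually commuting integrals of motion, (ii) two-body tails destroy every oscillation that changes these integrals, hence all oscillations when the integrals are complete, and (iii) generic many-body tails destroy all persistent oscillations at finite temperature, so that every local quench equilibrates whether or not the system is localized. Assuming an $l$-bit description, we also prove equilibration from random density patterns that fill the lattice and are prepared with any nonzero error rate.

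---

*Introduction –* Disorder can stop the motion of a quantum particle [1], and this effect is believed to survive interactions in the form of many-body localization (MBL) [2]. Experiments detect it by preparing a charge density wave (CDW) and watching the pattern persist [3]. Theory attributes the memory to quasi-local conserved quantities, the $l$-bits [4]. An Anderson insulator also has memory, but its densities never settle. In the MBL phase the frequency of each $l$-bit should depend on the states of distant ones, so that local observables become stationary without becoming thermal [5].

Thomson and Schiró [6] approached this question from a microscopic model. They used flow equations to construct approximate $l$-bits in one and two dimensions, and found that interactions damp the density oscillations. Their calculation truncates the flow and decouples the equations of motion. In each sample the resulting density is a finite sum of undamped oscillations, and the damping they display is that of a disorder average. Later flow schemes retain more terms [7], but remain numerical and truncated.

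Rigorous results leave the question open. Proofs of MBL in chains, which need a level-spacing assumption or special disorder [8], and prethermal bounds in any dimension [9] limit the spreading of operators from above. Such limits are compatible with oscillations that last forever. Equilibration theorems for generic Hamiltonians [10,11] take the long-time limit at finite size, and the required time grows with the system. In infinite volume, equilibration is known for commuting Ising models [12] and for free systems or reservoirs with local perturbations [13]. The obstacle is the possible existence of operators that oscillate at a sharp frequency, also called dynamical symmetries [14].

In this work we exclude such operators directly in infinite volume, with no expansion and no assumption on level statistics. We first prove a Hellmann–Feynman theorem: a sharp frequency responds to a local coupling by a number, the same in all states. We then show that its response to a coupling with a distant conserved quantity would depend on the value of that quantity. The two facts force all responses to vanish, which thermal equilibrium forbids. The physical mechanism is that of Refs. [5,12]. What we add is a proof that needs no knowledge of the $l$-bits or of their couplings.

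*Disordered Lattice Fermions and Their Eigenoperators –* On $\mathbb Z^d$, $d\ge1$, consider

$$
H=\sum_i(h_i-\mu)n_i+\Delta\sum_{\langle ij\rangle}n_in_j+J\sum_{\langle ij\rangle}(c_i^\dagger c_j+\mathrm{h.c.})+\sum_{V\in\mathcal V}a_Vu_V\,V. \tag{1}
$$

The variables $h_i\in[-W,W]$ and $u_V\in[-1,1]$ are independent and uniform. The parameters $W>0$, $\Delta$, $J$ and $\mu$ are arbitrary. A *local observable* is a number-conserving polynomial in finitely many fermion operators. The set $\mathcal V$ is a countable, translation-invariant family of non-scalar Hermitian local observables, and $a_V>0$ is the same for all translates of $V$. We treat three cases.

- The **nearest-neighbor model** has $\mathcal V$ empty. This is the Hamiltonian of Ref. [6].
- The **two-body model** has $\mathcal V=\{n_in_j:i\ne j\}$. It has the form of the running ansatz of Ref. [6].
- In the **generic model**, $\mathcal V$ and the identity span all local observables.

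The amplitudes must obey an upper bound, $K<\infty$, stated in Sec. I of the Supplementary Material (SM). There is no lower bound on them.

Fix an inverse temperature $0\le\beta<\infty$. We assume throughout that the infinite system almost surely has a unique thermal (KMS) state $\rho$. At $\beta=0$ this is the normalized trace. Uniqueness holds in every dimension for $\beta K\le1/5$ (SM, Sec. I). In $d=1$ it holds at every $\beta$ if the terms crossing a cut have bounded total norm [15].

We work in the thermal representation [16], where $\rho(X)=\langle\Omega,X\Omega\rangle$. Let $\mathcal M$ be the von Neumann algebra generated there by the fermions. Each $X\in\mathcal M$ is a limit of polynomials in the thermal norm $\|X\Omega\|$, and $X\Omega=0$ implies $X=0$. The Liouvillian $\mathcal L$ is defined by $X(t)\Omega=e^{it\mathcal L}X\Omega$.

An *eigenoperator* of frequency $\omega$ is an $A\in\mathcal M$ with $A(t)=e^{i\omega t}A$. These form a space $\mathcal M_\omega$, and $\mathcal M_0$ is the algebra of conserved operators. The averages

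$$
X_\omega=\lim_{T\to\infty}\frac1T\int_0^Te^{-i\omega t}X(t)\,dt\in\mathcal M_\omega,\qquad \overline X=X_0, \tag{2}
$$

exist as strong limits. The KMS condition and stationarity give

$$
\rho(XA)=e^{\beta\omega}\rho(AX)\quad(A\in\mathcal M_\omega),\qquad \rho(B\overline X)=\rho(BX)\quad(B\in\mathcal M_0). \tag{3}
$$

If $\mathcal M_\omega=\{0\}$ for all $\omega\neq0$, then the system equilibrates (SM, Sec. I):

$$
\lim_{T\to\infty}\frac1T\int_0^T\big|\varphi(O(t))-\varphi(\overline O)\big|^2dt=0 \tag{4}
$$

for every $O\in\mathcal M$ and every state $\varphi$ given by a density matrix in the thermal representation. This includes every local quench, such as projecting an arbitrarily large finite region of the thermal system onto the CDW pattern.

In the Anderson insulator Eq. (4) fails. An operator that moves a particle between two localized orbitals is an eigenoperator, and such operators appear in the expansion of $n_i$.

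*Exact Integrals of Motion in Any Dimension –* Following Ref. [17], we take the time averages $\overline{n_i}$ as dressed densities. They are the endpoints of the linear flow $dX/dl=-[H,[H,X]]$, which requires no ansatz. Let $\mathcal S$ be the span of the identity and of the terms of $H$ with random coefficients, namely the $n_i$ and the elements of $\mathcal V$.

**Lemma 1 (Hellmann–Feynman).** *Almost surely, for every $\omega$ with $\mathcal M_\omega\ne\{0\}$ there is a linear function $g_\omega$ on $\mathcal S$ such that*

$$
[\,\overline G,A\,]=g_\omega(G)\,A\qquad\text{for all }G\in\mathcal S,\ A\in\mathcal M_\omega . \tag{5}
$$

*Moreover $|g_\omega(G)|\le2\|G\|$ and $g_0=0$.*

The second lemma says that a conserved quantity, if there is one, has distant copies that fluctuate independently of any given operator.

**Lemma 2 (distant copies).** *Let $Y$ be a Hermitian local observable for which $\overline Y$ is non-scalar with positive probability. Almost surely there are translates $Y_k$, moving to infinity, with the following property. Put $b_k=\overline{Y_k}-\rho(Y_k)$ and $v_k=\rho(b_k^2)$. Then $\inf_kv_k>0$, and for every $X\in\mathcal M$*

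$$
\rho(Xb_k)\to0,\qquad \rho(XY_k)-\rho(X)\rho(Y_k)\to0,\qquad \rho(XY_kb_k)-\rho(X)v_k\to0. \tag{6}
$$

The lemmas are proved in SM Secs. II and III. They already give a result for the Hamiltonian of Ref. [6].

**Theorem 1.** *In all three models, almost surely, the $\overline{n_i}$ commute with each other and with every conserved operator. Either they are almost surely all scalars, or almost surely the algebra they generate has no minimal projection. In the second case it contains infinitely many independent conserved bits.*

*Proof.* The first claim is Eq. (5) with $g_0=0$. If $\overline{n_0}$ is not almost surely scalar, apply Lemma 2 with $Y=n_0$. A minimal projection $e$ would satisfy $b_ke=eb_k=z_ke$ for some numbers $z_k$. The first limit in Eq. (6) gives $z_k\to0$. By Eq. (3),

$$\rho(eY_kb_k)=\rho(b_keY_k)=z_k\,\rho(eY_k)\to0,$$

which contradicts the third limit. Without minimal projections, the algebra can be bisected repeatedly into parts of equal probability, and this produces the bits. ∎

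*Dephasing by Distant l-bits –* We now use the tails. Heuristically, the term $n_in_x$ with $x$ far away shifts a frequency in proportion to $g_\omega(n_i)\,\overline{n_x}$. Lemma 1 requires the shift to be a number, while $\overline{n_x}$ fluctuates. The following statement makes this exact.

**Proposition.** *Let $Y$ be as in Lemma 2, and let $V\in\mathcal S$. Suppose that $Y_x$ and $VY_x$ belong to $\mathcal S$ for all sufficiently distant translates $Y_x$. Then almost surely $g_\omega(V)=0$ for every $\omega$.*

*Proof.* Take $0\ne A\in\mathcal M_\omega$, write $g=g_\omega$, and set

$$C=e^{\beta\omega}AA^\dagger-A^\dagger A .$$

This operator is conserved, and $\rho(C)=0$ by Eq. (3). Multiply Eq. (5) on the left by $BA^\dagger$, with $B\in\mathcal M_0$, and take the expectation. The first identity in Eq. (3) moves the rightmost $A$ to the front. The second removes the bar from $G$, because $ABA^\dagger$ and $BA^\dagger A$ are conserved. We obtain

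$$
e^{\beta\omega}\rho(ABA^\dagger G)-\rho(BA^\dagger A\,G)=g(G)\,\rho(BA^\dagger A). \tag{7}
$$

For $B=1$ this reads

$$
\rho(CG)=g(G)\,\rho(A^\dagger A). \tag{8}
$$

Since $\rho(C)=0$, Eqs. (6) and (8) give $g(Y_k)\to0$.

Now choose $B=b_k$ and $G=VY_k$. Equation (5) gives $Ab_k=(b_k-g(Y_k))A$, so Eq. (7) becomes

$$
\rho(b_kCVY_k)=e^{\beta\omega}g(Y_k)\,\rho(AA^\dagger VY_k)+g(VY_k)\,\rho(b_kA^\dagger A). \tag{9}
$$

By Eq. (3), $b_k$ can be moved cyclically inside $\rho$. The right side therefore tends to zero, since $g(Y_k)\to0$, $g(VY_k)$ is bounded, and $\rho(A^\dagger Ab_k)\to0$. The left side equals

$$\rho(CVY_kb_k)=\rho(CV)\,v_k+o(1).$$

As $v_k$ stays away from zero, $\rho(CV)=0$. Equation (8) then gives $g(V)=0$. ∎

Call the $\overline{n_i}$ *complete* if every element of $\mathcal M$ that commutes with all of them is a function of them. This expresses full localization: the dressed densities label the states.

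**Theorem 2.** *In the two-body model, almost surely, every eigenoperator commutes with every $\overline{n_i}$. In almost every sample in which the $\overline{n_i}$ are complete, there is no eigenoperator of nonzero frequency and Eq. (4) holds.*

*Proof.* If $\overline{n_0}$ is almost surely scalar, the first claim is trivial. Otherwise apply the Proposition with $V=n_i$ and $Y=n_0$. Under completeness an eigenoperator is then a function of the $\overline{n_i}$, so it is conserved. ∎

*Time Evolution without a Localization Assumption –* In the generic model we need not know which phase the system is in. This matters most for $d\ge2$, where the stability of MBL is in doubt [18].

**Theorem 3.** *In the generic model the following hold almost surely, for every $d$, $W$, $\Delta$ and $J$.*

*(a) The number-conserving elements of $\mathcal M_0$ commute with all eigenoperators, and in particular with each other. Their algebra is either trivial or has no minimal projection.*

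*(b) If $\beta>0$, the Liouvillian has no nonzero eigenvalue, and Eq. (4) holds.*

*Proof.* Here $\mathcal S$ consists of all local observables. If $\overline Y$ is almost surely scalar for every $Y\in\mathcal V$, then $g_\omega=0$ by Eq. (5). Otherwise the Proposition applies to every $V\in\mathcal S$, and again $g_\omega=0$.

(a) Every $\overline V$ therefore commutes with every eigenoperator. A number-conserving $B\in\mathcal M_0$ is a bounded strong limit of local observables $V_k$. Time averaging contracts both the operator norm and the thermal norm, so $\overline{V_k}\to B$ strongly. Thus $B$ also commutes with every eigenoperator. The statement about minimal projections follows as in Theorem 1, with any $Y\in\mathcal V$ to which Lemma 2 applies.

(b) Let $0\neq A\in\mathcal M_\omega$. Gauge transformations commute with the dynamics, so we may replace $A$ by a nonzero component that changes the particle number by a definite amount. Then $C$ is gauge invariant.

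By Eq. (8), $\rho(CV)=0$ for every local observable $V$. Gauge invariance of $\rho$ and $C$ extends this to every polynomial in the fermions. Hence $C\Omega=0$, and so

$$A^\dagger A=e^{\beta\omega}AA^\dagger .$$

The operators $A^\dagger A$ and $AA^\dagger$ have the same nonzero norm. Therefore $\beta\omega=0$. ∎

At finite temperature only two behaviors remain. Either every local quench returns to the thermal state, or it equilibrates while infinitely many commuting bits are conserved. In both cases Eq. (4) holds in a single sample.

The time scale does not grow with the system size. Finite-volume dynamics and Gibbs states converge to their infinite-volume limits. So, for a given sample, local quench, local observable and tolerance, one value of $T$ makes the average in Eq. (4) small in all sufficiently large boxes.

*Density Patterns in the MBL Phase –* Experiments prepare a pattern on the whole lattice. Let $\sigma\in\{0,1\}^{\mathbb Z^d}$ be uniformly random. Let $\varphi_\sigma$ be the product state in which each occupation equals $\sigma_i$, except for an independent error with probability $p$.

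Take $\beta=0$. We say that a sample has an *$l$-bit description* if $\mathcal M$ is generated by canonical fermions $d_i$ whose occupations $d_i^\dagger d_i$ are conserved and gauge invariant. In the two-body model we also require these occupations to be functions of the $\overline{n_j}$. No decay rate is assumed.

**Theorem 4.** *Consider the two-body or the generic model. In almost every sample with an $l$-bit description, for every $0<p<1/2$ and every local observable $O$, there is a function $O_\infty(\sigma)$ such that*

$$
\lim_{T\to\infty}\frac1T\int_0^T\mathbb E_\sigma\big|\varphi_\sigma(O(t))-O_\infty(\sigma)\big|^2dt=0 . \tag{10}
$$

The square is taken before the average over $\sigma$, so the decay does not come from cancellations between patterns or samples. The proof is in SM Sec. IV.

*Conclusions and Perspectives –* We have proved that arbitrarily weak random tails remove the persistent oscillations of disordered fermions in infinite volume. This establishes the dephasing proposed in Ref. [6] for single samples and in every dimension. Two-body tails suffice when the dressed densities are complete, and generic tails suffice at finite temperature whatever the phase.

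Several questions remain open. For the strictly nearest-neighbor model we obtain only Theorem 1, and do not show that $\Delta$ alone causes dephasing. We obtain no rate in Eqs. (4) and (10). A perfect CDW on the whole lattice is not covered. At $\beta=0$ our equilibration results assume localization, and we do not decide where localization occurs. Removing the tails would require a lower bound on the $l$-bit couplings generated by $\Delta$ itself, which seems the most useful next step.

---

# Supplementary Material

Section I sets up the infinite system and derives Eq. (4). Sections II and III prove Lemmas 1 and 2. Section IV proves Theorem 4.

## I. The Infinite System

### A. Dynamics and uniqueness at high temperature

Expand each term of Eq. (1) in products of Majorana operators $\gamma$, normalized by $\gamma^2=1$. Give each random coefficient its largest absolute value. Let $K_m$ be the supremum over $\gamma$ of the total absolute coefficient of the products of length $m$ that contain $\gamma$. Our condition on the amplitudes is

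$$K=\sum_m e^mK_m<\infty .$$

It holds whenever the $a_V$ decay fast enough, and it guarantees that the infinite-volume dynamics and a KMS state exist [16].

The following uniqueness argument adapts that of Ref. [19] to fermions. Let $|X|_1$ be the sum of the absolute coefficients of $X$ in the Majorana basis. An even product commutes with any product with which it shares no Majorana operator. Using $x^n\le n!\,e^x$, we find

$$
|\mathrm{ad}_H^n\gamma|_1\le2^n\sum_{m_1,\dots,m_n}(1+m_1+\dots+m_n)^n\prod_jK_{m_j}\le e\,n!\,(2K)^n .
$$

For $\beta K\le1/5$ this gives $|\gamma(i\beta)-\gamma|_1\le2e/3<2$.

Every product $P\ne1$ anticommutes with some $\gamma$. The KMS condition then gives

$$2\rho(P)=\rho\big(P\gamma\,[\gamma-\gamma(i\beta)]\big).$$

For two KMS states, $\delta=\sup_P|\rho(P)-\rho'(P)|$ therefore satisfies $2\delta\le(2e/3)\delta$. Hence $\delta=0$.

### B. Standard facts

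We use the following consequences of uniqueness and of modular theory [16].

1. The state $\rho$ is gauge invariant and covariant under translations of the sample. It is the limit of finite-volume Gibbs states, hence measurable in the couplings. The center of $\mathcal M$ is trivial.
2. The Hilbert space is separable. Both $\mathcal M\Omega$ and $\mathcal M'\Omega$ are dense, where $\mathcal M'$ is the commutant. Every density matrix agrees on $\mathcal M$ with a vector state.
3. The antiunitary modular conjugation $\mathcal J$ commutes with $e^{it\mathcal L}$. It satisfies $\mathcal J\Omega=\Omega$, $\mathcal J\mathcal M\mathcal J=\mathcal M'$ and $\mathcal Je^{-\beta\mathcal L/2}X\Omega=X^\dagger\Omega$.

We also use Araki's perturbation theorem [16,20]. For a Hermitian local $V$, the Hamiltonian $H+sV$ has a KMS vector $\Omega_s$ in the same Hilbert space. This vector is cyclic and separating for the same $\mathcal M$, and it has the same $\mathcal J$. Its Liouvillian is

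$$
\mathcal L_s=\mathcal L+s\,(V-\mathcal JV\mathcal J). \tag{S1}
$$

At $\beta=0$ the same formula holds with $\Omega_s=\Omega$.

### C. Time averages

Let $\Pi_\omega$ project onto $\ker(\mathcal L-\omega)$. By the mean ergodic theorem, the averages in Eq. (2), applied to $\Omega$, converge to $\Pi_\omega X\Omega$. They are bounded by $\|X\|$ and commute with $\mathcal M'$, so they converge strongly. Thus $\Pi_\omega X\Omega=X_\omega\Omega$, and $\omega$ is an eigenvalue of $\mathcal L$ exactly when $\mathcal M_\omega\ne\{0\}$.

To prove Eq. (4), write $\varphi=\langle\xi,\cdot\,\xi\rangle$ and $X=O-\overline O$. Approximate the right-hand vector $\xi$ by $B'\Omega$ with $B'\in\mathcal M'$. The error in $\varphi(X(t))$ is at most $2\|O\|\,\|\xi-B'\Omega\|$, uniformly in $t$. The approximation equals

$$\langle B'^\dagger\xi,\;e^{it\mathcal L}(1-\Pi_0)O\Omega\rangle .$$

If $\mathcal L$ has no nonzero eigenvalue, this is the Fourier transform of a measure without atoms. Its mean square vanishes by Wiener's theorem. Letting $B'\Omega\to\xi$ proves Eq. (4).

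## II. Proof of Lemma 1

### A. Zero modes have zero slope

We start with a virial statement in the spirit of spectral averaging [21]. Let $L$ be self-adjoint and $D$ bounded and self-adjoint, on a separable Hilbert space. Let $P_s$ project onto $\ker(L+sD)$. Then

$$
P_sDP_s=0\quad\text{for almost every }s. \tag{S2}
$$

To see this, put $R_\eta(s)=\eta\,[\eta-i(L+sD)]^{-1}$. It has norm at most one and converges strongly to $P_s$ as $\eta\downarrow0$. It also obeys $\eta\,\partial_sR_\eta=iR_\eta DR_\eta$. For a smooth, compactly supported $\chi$ and any vectors $\xi,\zeta$, integration by parts gives

$$
i\int\chi(s)\langle\xi,R_\eta DR_\eta\zeta\rangle\,ds=-\eta\int\chi'(s)\langle\xi,R_\eta\zeta\rangle\,ds .
$$

The right side tends to zero. By dominated convergence, $\int\chi(s)\langle\xi,P_sDP_s\zeta\rangle\,ds=0$. Letting $\chi$ vary, and letting $\xi,\zeta$ run over a countable dense set, proves Eq. (S2).

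### B. Two copies

Fix a random term $V$ of $H$, and freeze all other couplings. By Eq. (S1), varying the coefficient of $V$ changes $\mathcal L$ by $sD$, where $D=V-\mathcal JV\mathcal J$. Apply Eq. (S2) to

$$\mathcal L\otimes1-1\otimes\mathcal L\qquad\text{and}\qquad D\otimes1-1\otimes D .$$

The coefficient of $V$ has a density, so the conclusion holds for almost every value of it.

The thermal Hilbert spaces form a measurable field over the couplings, spanned by the vectors $X\Omega$ with $X$ a polynomial. The operators $V$, $\mathcal J$, $e^{it\mathcal L}$ and the kernel projection above are measurable fields. Fubini's theorem therefore shows that the conclusion holds almost surely. Since there are countably many random terms, it holds for all of them at once.

Let $\xi,\zeta,\psi$ be eigenvectors of $\mathcal L$ with the same eigenvalue $\omega$, with $\|\psi\|=1$. Both $\xi\otimes\psi$ and $\zeta\otimes\psi$ are zero modes of the two-copy operator. Hence

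$$\langle\xi,D\zeta\rangle=\langle\xi,\zeta\rangle\,\langle\psi,D\psi\rangle .$$

So $\Pi_\omega D\Pi_\omega=g_\omega(V)\,\Pi_\omega$ for a number $g_\omega(V)$, simultaneously for all eigenvalues $\omega$.

### C. The operator identity

Let $A\in\mathcal M_\omega$. Equation (2) gives $(VA)_\omega=\overline VA$, so

$$\Pi_\omega VA\Omega=\overline VA\Omega .$$

Next, $e^{it\mathcal L}A=e^{i\omega t}Ae^{it\mathcal L}$ implies $\Pi_\omega A=A\Pi_0$. Also $\mathcal JV\mathcal J$ commutes with $A$, and $\mathcal J$ commutes with $\Pi_0$. Therefore

$$
\Pi_\omega\,\mathcal JV\mathcal J\,A\Omega=A\,\mathcal J\,\Pi_0V\Omega=A\,\mathcal J\,\overline V\Omega=A\overline V\Omega .
$$

The last step uses fact 3 of Sec. I B, with $\mathcal L\overline V\Omega=0$ and $\overline V$ Hermitian.

Subtracting gives $[\overline V,A]\Omega=g_\omega(V)A\Omega$, which is Eq. (5) for $G=V$. Linearity extends it to $\mathcal S$. Taking norms gives $|g_\omega(G)|\le2\|G\|$, and the choice $A=1$ gives $g_0=0$. ∎

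## III. Proof of Lemma 2

Let $S_k$ be a bounded sequence of local observables whose supports leave every finite set. Any weak limit point of $S_k$ commutes with all fermion operators. It lies in the center of $\mathcal M$ and is therefore a scalar. It follows that

$$
\rho(XS_k)-\rho(X)\rho(S_k)\to0\qquad\text{for all }X\in\mathcal M . \tag{S3}
$$

Put $b=\overline Y-\rho(Y)$, and choose $v>0$ such that $\rho(b^2)\ge v$ with positive probability. In the thermal norm, $b$ is a limit of finite-time averages. It is thus also a limit of local observables of norm at most $3\|Y\|$, which can be drawn from a fixed countable set. For each $k$ there is therefore a nonrandom local observable $Z^{(k)}$, with that norm bound, such that the event

$$\rho(b^2)\ge v,\qquad\|(b-Z^{(k)})\Omega\|\le1/k$$

has positive probability.

The couplings are independent with a translation-invariant law, so translations act ergodically. Almost surely, infinitely many translates of each of these events occur. For each $k$, choose one for which the translated operators $Y_k$ and $Z_k$ are supported outside the ball of radius $k$. Then

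$$v_k\ge v,\qquad\|(b_k-Z_k)\Omega\|\le1/k .$$

Since $\rho(b_k)=0$, we have $\rho(Z_k)\to0$. Equation (S3) with $S_k=Z_k$ gives the first limit in Eq. (6). With $S_k=Y_k$ it gives the second. With $S_k=Y_kZ_k$ it gives

$$
\rho(XY_kb_k)=\rho(X)\,\rho(Y_kb_k)+o(1).
$$

Finally $\rho(Y_kb_k)=\rho(b_k^2)=v_k$ by Eq. (3), which gives the third limit. ∎

## IV. Proof of Theorem 4

Here $\rho$ is the trace, and we write $\|X\|_q=\rho(|X|^q)^{1/q}$.

### A. Preparation errors

Let $F_X(\sigma)=\varphi_\sigma(X)$. This function is obtained by taking the diagonal part of $X$ in the occupation basis, and then averaging over independent bit flips of probability $p$. The first operation contracts every norm $\|\cdot\|_q$. The second maps $L^q$ into $L^2$ with norm one for $q=1+(1-2p)^2$, by the Bonami–Beckner inequality [22]. Hence

$$
\big(\mathbb E_\sigma|F_X|^2\big)^{1/2}\le\|X\|_q\le\|X\|_2,\qquad q<2 . \tag{S4}
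$$

This extends $F$ to all of $\mathcal M$. We set $O_\infty=F_{\overline O}$.

### B. The $l$-bit frequencies have no atoms

Let $\mathcal D\subset\mathcal M_0$ be the algebra generated by the $d_i^\dagger d_i$. It is the diagonal algebra of the fermions $d_i$, so it is maximal commutative in $\mathcal M$. By Theorem 2 or Theorem 3(a), every eigenoperator commutes with $\mathcal D$ and hence belongs to it. In particular $\mathcal M_0=\mathcal D$.

It follows that $O-\overline O$ is a limit, in $\|\cdot\|_2$, of linear combinations of off-diagonal monomials in the $d_i$ and $d_i^\dagger$. By Eq. (S4), it suffices to show that $F_{X(t)}$ vanishes in mean square for one such monomial $X$.

The operator $X$ is a partial isometry, with $e=XX^\dagger\in\mathcal D$ and $X^\dagger X\in\mathcal D$. For $B\in\mathcal D$, the operator $B'=X^\dagger BX$ lies in $\mathcal D$ and satisfies $BX=XB'$ and $B'X^\dagger=X^\dagger B$. Since $B$ and $B'$ are conserved, $w_t=X(t)X^\dagger$ commutes with every such $B$. Therefore $w_t\in\mathcal D$.

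Moreover $X(t)=w_tX$, and $w_t$ is a strongly continuous unitary group in $\mathcal De$. Stone's theorem gives

$$X(t)=\int e^{it\nu}\,e(d\nu)\,X ,$$

where $e(\cdot)$ is a projection-valued measure in $\mathcal D$ with total mass $e$.

For each $\nu$, the operator $e(\{\nu\})X$ is an eigenoperator, so it belongs to $\mathcal D$. It is also orthogonal to $\mathcal D$, because $X$ is off-diagonal. Hence it vanishes, and the measure $m(I)=\rho(e(I))$ has no atoms.

### C. The time average

Let $I_k=[k/T,(k+1)/T)$ and $f_k(t)=F_{e(I_k)X(t)}$, so that $F_{X(t)}=\sum_kf_k(t)$. The operator $e(I_k)X(t)$ is a partial isometry with range projection $e(I_k)$. Equation (S4) gives, for all $t$,

$$\mathbb E_\sigma|f_k(t)|^2\le m(I_k)^{2/q}.$$

Choose $\chi(s)=2[\sin(s/2)/(s/2)]^2$. This function is nonnegative, at least one on $[0,1]$, and has integral $4\pi$. Its Fourier transform is supported in $[-1,1]$.

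The frequencies of $f_k(t)$ lie in the closure of $I_k$. So $f_k$ and $f_j$ are orthogonal with respect to the weight $\chi(t/T)\,dt\,\mathbb E_\sigma$ whenever $|k-j|\ge3$. Applying the Cauchy–Schwarz inequality to the remaining pairs gives

$$
\frac1T\int_0^T\mathbb E_\sigma|F_{X(t)}|^2dt\le20\pi\sum_km(I_k)^{2/q}\le20\pi\,\Big[\max_km(I_k)\Big]^{2/q-1}.
$$

The finite measure $m$ has no atoms, so the maximum tends to zero as $T\to\infty$. Since $q<2$, this proves Eq. (10). ∎
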